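# Sharp depth bounds for Rees algebras of monomial ideals, beyond Vasconcelos' conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasconcelos conjectured, and Lin and Shen proved, that the Rees algebra of an Artinian monomial almost complete intersection is almost Cohen–Macaulay. We extend this theorem to a depth bound for all Artinian monomial ideals and to a depth bound for all monomial almost complete intersections. Both bounds are sharp. In the setting of the conjecture we determine the depth exactly.

## 1. Introduction

Let $R=k[x_1,\dots,x_n]$, where $k$ is any field, and let $\mathfrak m=(x_1,\dots,x_n)$. For a nonzero ideal $I\subseteq\mathfrak m$, the Rees algebra $\mathcal R(I)=R[It]$ has dimension $n+1$. Its depth is taken at the maximal ideal $(\mathfrak m,It)$. It is *almost Cohen–Macaulay* if this depth is at least $n$.

### Previous results

Vasconcelos [HSV, Conjecture 4.15] conjectured that $\operatorname{depth}\mathcal R(I)\ge n$ for
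$$I=(x_1^{a_1},\dots,x_n^{a_n},\,x_1^{b_1}\cdots x_n^{b_n}),\qquad 0\le b_i<a_i,\quad\text{at least two } b_i\neq0. \tag{1}$$
The case $n=2$ follows from Rossi–Swanson [RS]; see also [CD, ST]. Burity, Simis and Tohăneanu [BST, Theorem 2.5] proved the conjecture when all $a_i$ are equal and all $b_i$ are equal. Lin and Shen [LS] proved it in full, using Gröbner bases of the Rees ideal.

Later work describes minimal free resolutions for $n=2$ [IOSS] and gives an algorithm for the minimal equations of $\mathcal R(I)$ for all $n$ [Ra]. To my knowledge, the Lin–Shen theorem is the strongest depth result in this direction. It requires both that $I$ is $\mathfrak m$-primary and that $I$ has $n+1$ generators.

### New results

We remove each of these two hypotheses in turn, and find a sharp bound in each case. The basic result is the following.

**Theorem A.** *Let $u_1,\dots,u_h$ be pairwise coprime nonconstant monomials, and let $M_1,\dots,M_q$ be pairwise coprime nonconstant monomials, with $h,q\ge1$. Suppose that each $u_i$ shares a variable with at most one $M_j$. Let $K\subseteq(M_1,\dots,M_q)$ be any ideal of the ring $k[M_1,\dots,M_q]$, and put $I=(u_1,\dots,u_h)+KR$. Then the ideal $(u_1t,\dots,u_ht)$ of $R[It,t^{-1}]$ has grade at least $h-q+1$, and*
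$$\operatorname{depth}\mathcal R(I)\ge h-q+1.$$

The ideal $K$ may have any number of generators, and it need not be monomial or homogeneous.

Now let $I$ be any $\mathfrak m$-primary monomial ideal, with minimal generators $x_1^{a_1},\dots,x_n^{a_n},v_1,\dots,v_r$. Let $q(I)$ be the number of distinct rays spanned by the nonzero vectors among
$$(\deg_{x_i}v_1,\dots,\deg_{x_i}v_r)\in\mathbb N^r,\qquad 1\le i\le n.$$

**Corollary B.** *Every $\mathfrak m$-primary monomial ideal satisfies $\operatorname{depth}\mathcal R(I)\ge n+1-q(I)$.*

The ideals (1) have $q(I)=1$, so this contains the theorems of [BST] and [LS]. Our proof uses neither.

A monomial ideal of height $h$ is an *almost complete intersection* if it has $h+1$ minimal generators.

**Theorem C.**

1. *Every monomial almost complete intersection satisfies $\operatorname{depth}\mathcal R(I)\ge\operatorname{ht}I$. Equivalently,*
$$\dim\mathcal R(I)-\operatorname{depth}\mathcal R(I)\le\dim R/I+1.$$
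2. *For every value of $\dim R/I$, equality holds for an explicit monomial almost complete intersection with $R/I$ Cohen–Macaulay.*

Vasconcelos' conjecture is the case $\operatorname{ht}I=n$ of part 1. Part 2 shows that almost Cohen–Macaulayness itself already fails when $\dim R/I=1$. For example, the Rees algebra of
$$(x_1^{147},\ x_2^{147},\ (x_3x_4)^{147},\ x_1^{20}x_2^{43}x_3^{83}x_4^{85})\subset k[x_1,\dots,x_4]$$
has dimension $5$ and depth $3$.

In the original setting we obtain the exact depth.

**Theorem D.** *For $I$ as in (1), $\mathcal R(I)$ is Cohen–Macaulay if and only if one of the following holds:*

- (i) *$2b_i\ge a_i$ for at least two indices $i$;*
- (ii) *exactly two $b_i$ are nonzero, and both satisfy $2b_i\le a_i$.*

*In every other case $\operatorname{depth}\mathcal R(I)=n$.*

Thus Corollary B is sharp for $q(I)=1$. It is sharp for all larger values as well, even with only one more generator.

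**Theorem E.** *For all $2\le q\le n$ there is an $\mathfrak m$-primary ideal $I$, minimally generated by $n+2$ monomials of the same degree, with $q(I)=q$ and $\operatorname{depth}\mathcal R(I)=n+1-q$. In particular, for every $n\ge2$, some $\mathfrak m$-primary ideal generated by $n+2$ monomials has an associated graded ring of depth zero.*

For $n=2$ such ideals are classical, for instance $(x^4,x^3y,xy^3,y^4)$; see also [RS]. Our proof for general $n$ is an existence proof based on equidistribution in the space of lattices. It does not give explicit exponents.

## 2. Notation and quoted facts

For a vector $\alpha$, the symbol $|\alpha|$ denotes the sum of its coordinates. Inequalities and integer parts of vectors are coordinatewise. A nonpositive power of an ideal is the unit ideal. Put
$$s=t^{-1},\qquad \mathcal E=R[It,s],\qquad G(I)=\mathcal E/s\mathcal E=\operatorname{gr}_I(R).$$
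Depths of $\mathcal E$ and its quotients are taken at $\mathfrak M=(\mathfrak m,It,s)$.

For an ideal $I$ of a Noetherian local ring $A$, Huckaba and Marley [HM, Theorem 3.10] proved that $\operatorname{depth}G(I)<\operatorname{depth}A$ implies $\operatorname{depth}A[It]=\operatorname{depth}G(I)+1$. Lipman [Li, Theorem 5] proved that if $A$ is regular and $G(I)$ is Cohen–Macaulay, then so is $A[It]$. Applying these results to $R_{\mathfrak m}$ gives
$$\operatorname{depth}\mathcal R(I)=\operatorname{depth}G(I)+1=\operatorname{depth}\mathcal E. \tag{2}$$

If $I_1\subset R_1$ and $I_2\subset R_2$ are proper monomial ideals in disjoint sets of variables, then comparing monomial bases gives $G(I_1+I_2)\cong G(I_1)\otimes_kG(I_2)$. Hence
$$\operatorname{depth}G(I_1+I_2)=\operatorname{depth}G(I_1)+\operatorname{depth}G(I_2). \tag{3}$$

We also use a theorem of Peeva and Sturmfels [PS, Theorem 2.3]: the quotient of a polynomial ring by a positively graded lattice ideal of codimension two has projective dimension at most three.

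## 3. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Put $J=(u_1,\dots,u_h)$, $y_i=u_it$ and $A=k[M_1,\dots,M_q]$. We show that the Koszul homology satisfies
$$H_p(y_1,\dots,y_h;\mathcal E)=0\qquad\text{for }p\ge q. \tag{4}$$
The grade bound then follows from depth sensitivity [BH, Theorem 1.6.17], and the depth bound follows from (2).

*Step 1: the Koszul complex as a complex of ideals.* Fix a $t$-degree $d\in\mathbb Z$. For $F\subseteq\{1,\dots,h\}$ put
$$u_F=\prod_{i\in F}u_i,\qquad N_F=u_FI^{d-|F|}.$$
The degree $d$ part of the Koszul complex is $\bigoplus_F I^{d-|F|}t^{d-|F|}e_F$. Multiplying the $F$-summand by $u_F$ identifies it with $\bigoplus_FN_F$. Here $N_F$ lies in homological degree $|F|$, and the differential is the signed sum of the inclusions $N_F\subseteq N_{F\setminus\{i\}}$.

Since the $u_i$ are pairwise coprime, a monomial $m$ lies in $J^e$ exactly when $\sum_i\max\{a:u_i^a\mid m\}\ge e$. Therefore $u_FJ^{e-|F|}=J^e\cap\bigcap_{i\in F}(u_i)$ for all $e\in\mathbb Z$. Also $I^e=\sum_{c\ge0}K^cJ^{e-c}$ for all $e\in\mathbb Z$. Thus
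$$N_F=\sum_{c\ge0}K^c\Big(J^{d-c}\cap\bigcap_{i\in F}(u_i)\Big).$$

*Step 2: splitting over $A$.* Since the $M_j$ are pairwise coprime, $R=\bigoplus_\xi\xi A$, where $\xi$ runs over the monomials divisible by no $M_j$. Every monomial ideal $Q$ is the direct sum of the $A$-modules $Q_\xi=Q\cap\xi A$. As $K\subseteq A$, our complex is the direct sum over $\xi$ of complexes $C^\xi=\bigoplus_FN_{F,\xi}$, where
$$N_{F,\xi}=\sum_{c\ge0}K^c\Big((J^{d-c})_\xi\cap\bigcap_{i\in F}(u_i)_\xi\Big). \tag{5}$$

Partition $\{1,\dots,h\}$ into $q$ possibly empty classes so that, for $i$ in class $j$, the monomial $u_i$ is coprime to every $M_l$ with $l\ne j$. For such $i$, whether $u_i$ divides $\xi M_1^{c_1}\cdots M_q^{c_q}$ depends only on $c_j$, once $\xi$ is fixed. So $(u_i)_\xi$ is either zero or of the form $\xi M_j^{\tau}A$. Consequently, *within each class the modules $(u_i)_\xi$ are totally ordered by inclusion.*

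*Step 3: reduction to one index per class.* Fix $\xi$. From each nonempty class choose one index for which $(u_i)_\xi$ is largest. Let $T$ be the set of chosen indices, so $1\le|T|\le q$.

Filter $C^\xi$ by the size of $F\setminus T$. The associated graded complex is the direct sum, over the sets $E$ disjoint from $T$, of the complexes
$$C_E=\bigoplus_{F'\subseteq T}N_{E\cup F',\xi},$$
in which the differential deletes only elements of $T$.

Suppose $E\ne\emptyset$. Pick $i\in E$ and let $i^*\in T$ lie in the same class. Since $(u_i)_\xi\subseteq(u_{i^*})_\xi$, formula (5) gives $N_{F\cup\{i^*\},\xi}=N_{F,\xi}$ for all $F\supseteq E$. So deleting $i^*$ maps the summands of $C_E$ that involve $i^*$ bijectively onto those that do not. Hence $C_E$ is the mapping cone of an isomorphism, and it is exact.

It follows that $C^\xi$ has the same homology as its subcomplex $C_\emptyset$. This subcomplex is zero above homological degree $|T|$. Its differential in degree $|T|$ is injective, because each component is a signed inclusion. As $|T|\le q$, this proves (4). ∎

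When $q=1$, the theorem says that $y_1,\dots,y_h$ is a regular sequence on $\mathcal E_{\mathfrak M}$. Taking $M_1=v$ and $K=(v)$, for any nonconstant monomial $v$, gives
$$\operatorname{depth}\mathcal R(I)=h+\operatorname{depth}\mathcal E/(y_1,\dots,y_h)\qquad\text{for } I=(u_1,\dots,u_h,v). \tag{6}$$

**Proof of Corollary B.** If $r=0$, then $I$ is a complete intersection and $\mathcal R(I)$ is Cohen–Macaulay. Otherwise let $\pi_1,\dots,\pi_q\in\mathbb N^r$ be the primitive vectors on the $q=q(I)$ rays. If the vector attached to $x_i$ lies on the $j$th ray and is nonzero, write it as $\lambda_i\pi_j$ with $\lambda_i$ a positive integer. Let $M_j$ be the product of the $x_i^{\lambda_i}$ over these $i$.

The $M_j$ are pairwise coprime, and $v_l=\prod_jM_j^{\pi_{j,l}}$. Apply Theorem A with $u_i=x_i^{a_i}$ and $K=(v_1,\dots,v_r)$. ∎

## 4. Proof of Theorem C

### The lower bound

Let $h=\operatorname{ht}I$. Form a graph on the $h+1$ minimal generators by joining two of them when they share a variable. If there were two disjoint edges, then $I$ would lie in an ideal generated by at most $h-1$ variables, which is impossible. So either all edges pass through one vertex, or the edges form a triangle. (This dichotomy is also visible in the classification of Kimura, Terai and Yoshida [KTY].)

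In the first case $I=(u_1,\dots,u_h,v)$ with the $u_i$ pairwise coprime, and (6) gives the bound.

In the second case $I=I_1+I_2$ in disjoint sets of variables. Here $I_1$ has three generators in $n_1$ variables, and $I_2$ is a complete intersection, possibly zero, in the remaining variables. The algebra $\mathcal R(I_1)$ is defined by a positively graded toric ideal of codimension two in $n_1+3$ variables. By the Peeva–Sturmfels theorem and the Auslander–Buchsbaum formula, its depth is at least $n_1$. Since $G(I_2)$ is Cohen–Macaulay, (2) and (3) give $\operatorname{depth}\mathcal R(I)\ge n\ge h$. This proves part 1.

### The examples

Fix $h\ge2$ and put $D=2^h-1$ and $L=3D$. In this subsection indices run through $0,\dots,h-1$. Let $R$ be the polynomial ring in the $2h-2$ variables $x_i$ $(i\ne0)$ and $z_i$ $(i\ne1)$. Define
$$u_0=z_0^{LD},\qquad u_1=x_1^{LD},\qquad u_i=(x_iz_i)^{LD}\quad(i\ge2),$$
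$$v=\prod_{i\ne0}x_i^{2^iL+1}\prod_{i\ne1}z_i^{2^iL-1},\qquad J=(u_0,\dots,u_{h-1}),\qquad I=J+(v).$$
The example in the introduction is the case $h=3$.

Every exponent in $v$ lies strictly between $0$ and $LD$. So $I$ has $h+1$ minimal generators and the same radical as $J$. Thus $\operatorname{ht}I=h$ and $\dim R/I=h-2$. Moreover $I=J:(u_i/\gcd(u_i,v))_i$ is linked to a complete intersection, so $R/I$ is Cohen–Macaulay.

We claim that $\operatorname{depth}\mathcal R(I)=h$. Put $y_i=u_it$ and $w=vt$. By (6), it suffices to find a nonzero element of $\mathcal E/(y)$ that is killed by a power of $\mathfrak M$.

Set $p_1=2D+1$, $r_0=1$, and $p_i=r_i=D$ for $i\ge2$. Let
$$f=\prod_{i\ne0}x_i^{L+p_i}\prod_{i\ne1}z_i^{L-r_i}.$$
For $\alpha\in\mathbb N^h$ put
$$j=|\alpha|+1,\qquad E_i=2^ij-D\alpha_i,\qquad m_\alpha=\frac{v^j}{f\,u^\alpha}.$$
Then $\sum_iE_i=D$, and the Laurent monomial $m_\alpha$ has exponents
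$$\deg_{x_i}m_\alpha=L(E_i-1)+j-p_i,\qquad \deg_{z_i}m_\alpha=L(E_i-1)-j+r_i. \tag{7}$$
Two consequences of (7) are immediate:

- (a) If $j\le3D$ and $E_i\ge2$, the variables of index $i$ have nonnegative exponents.
- (b) If $j\le2D$ and $E_i\le0$, the variables of index $i$ have negative exponents.

For $\alpha=0$ we have $E_i=2^i$ and $\deg_{z_0}m_0=0$, so $m_0\in R$ by (a). Put $d=2D-1$ and $\zeta=m_0w^d\in\mathcal E$. For every $\alpha$ we have, as Laurent monomials,
$$\zeta=m_\alpha\,y^\alpha\,w^{d-|\alpha|}. \tag{8}$$

*The element $\zeta$ is not in $(y)$.* Otherwise $m_0v^d\in JI^{d-1}$, so $m_\alpha\in R$ for some $\alpha$ with $2\le j\le2D$. By (b), all $E_i$ are positive. Since their sum is $D$, they lie between $1$ and $D-1$.

Now $E_i\equiv2^iE_0\pmod{2^h-1}$. So the $E_i$ are obtained by cyclically rotating the $h$ binary digits of $E_0$. Their sum is therefore $D$ times the number of ones in $E_0$. Hence $E_0$ is a power of $2$, and $E_i=1$ for some $i$. For this $i$, formula (7) forces:

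- $j\le1$, if $i=0$;
- $j\ge2D+1$, if $i=1$;
- $j=D$, if $i\ge2$.

The first two contradict $2\le j\le 2D$. The third contradicts $2^ij\equiv1\pmod D$.

*A power of $\mathfrak M$ multiplies $\zeta$ into $(y)$.* We have $u_i=sy_i\in(y)$, so $z_0$ and $x_1$ are nilpotent modulo $(y)$. Also $s^d\zeta=m_0v^d\in(y)$, because $u_1\mid v^d$. It remains to treat $w$ and the variables $x_i,z_i$ with $i\ge2$.

Let $i\ge1$, and let $j$ be one of $2^{h-i}$, $D+2^{h-i}$, $2D+2^{h-i}$. Put $\alpha_l=\lfloor2^lj/D\rfloor$ for all $l$. The remainders $2^lj-D\alpha_l$ are $1,2,\dots,2^{h-1}$ in some order, with remainder $1$ at $l=i$. Summing them gives $|\alpha|=j-1\ge1$, so these remainders are the numbers $E_l$ attached to $\alpha$. By (a), all variables of index different from $i$ have nonnegative exponents in $m_\alpha$. From (7) and (8) we conclude:

- For $i\ge2$ and $j=2^{h-i}$, only $x_i$ has a negative exponent, and $|\alpha|\le d$. So a power of $x_i$ multiplies $\zeta$ into $(y)$.
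- For $i\ge2$ and $j=D+2^{h-i}$, only $z_i$ has a negative exponent, and $|\alpha|\le d$. So a power of $z_i$ multiplies $\zeta$ into $(y)$.
- For $i=1$ and $j=2D+2^{h-1}$, we have $m_\alpha\in R$ and $|\alpha|>d$. So $w^{|\alpha|-d}\zeta\in(y)$.

Thus $\operatorname{depth}\mathcal E/(y)=0$ and $\operatorname{depth}\mathcal R(I)=h$. Since $\dim R/I=h-2$ takes every nonnegative value, part 2 follows. ∎

## 5. Proof of Theorem D

Let $I$ be as in (1). Put $J=(x_1^{a_1},\dots,x_n^{a_n})$, $v=x^b$, $y_i=x_i^{a_i}t$ and $w=vt$. For a monomial $x^\rho\notin I$ and $j\ge0$, define
$$\phi_\rho(j)=\sum_{i=1}^n\Big\lfloor\frac{\rho_i+jb_i}{a_i}\Big\rfloor,\qquad \epsilon_\rho(j)=\max\{0,\ j-\phi_\rho(j)\}.$$
Thus $\phi_\rho(j)$ is the $J$-adic order of $x^\rho v^j$. Let $j_\rho\ge1$ be the least $j$ with $\phi_\rho(j)\ge1$.

**Lemma 1.** *As a module over $k[w,s]$,*
$$\mathcal E/(y)\cong\bigoplus_{x^\rho\notin I}k[w,s]/\mathfrak a_\rho,\qquad \mathfrak a_\rho=\big(w^js^{\epsilon_\rho(j)}:\ j\ge j_\rho\big).$$

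*Proof.* Since $v=ws$ and $x_i^{a_i}=y_is$, the quotient is spanned by the monomials $x^\rho w^cs^e$ with $x^\rho\notin I$ and $c,e\ge0$. These monomials are distinct, because $v^c$ is the largest power of $v$ dividing $x^\rho v^c$. As $(y)$ is spanned by monomials, it remains to decide which of them lie in $(y)$.

The monomial $x^\rho w^cs^e$ lies in $(y)$ exactly when
$$x^\rho v^c\in JI^{c-e-1}=\sum_{c'\ge0}v^{c'}J^{\max\{1,\,c-e-c'\}}.$$
Only $c'\le c$ can contribute. Writing $j=c-c'$, the condition is that $\phi_\rho(j)\ge\max\{1,j-e\}$ for some $0\le j\le c$. This says that $w^cs^e\in\mathfrak a_\rho$. ∎

The $x_i$ are nilpotent in $\mathcal E/(y)$. Also, the quotient of $k[w,s]$ by a nonzero proper monomial ideal has positive depth exactly when the ideal is principal. So by (6), $\mathcal R(I)$ is Cohen–Macaulay if and only if
$$\epsilon_\rho(j)\ge\epsilon_\rho(j_\rho)\qquad\text{for all }x^\rho\notin I\text{ and all }j\ge j_\rho, \tag{9}$$
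and otherwise its depth is $n$.

*Suppose (i) holds.* Then $\phi_\rho(2)\ge2$. So $j_\rho\le2$ and $\epsilon_\rho(j_\rho)=0$, and (9) holds.

*Suppose (ii) holds.* Then $\phi_\rho(j+2)\le\phi_\rho(j)+2$, so $j-\phi_\rho(j)$ is nondecreasing on each parity class. Its value at $j_\rho-1$ is $j_\rho-1$, which is at least its value at $j_\rho$. Hence $j-\phi_\rho(j)\ge j_\rho-\phi_\rho(j_\rho)$ for all $j\ge j_\rho$, and (9) holds.

*Suppose neither holds.* Number the variables so that the nonzero $b_i$ are $b_1,\dots,b_l$, and so that the integers $p_i=\lceil a_i/b_i\rceil$ satisfy $2\le p_1\le\dots\le p_l$. Since (i) fails, $p_2\ge3$.

For $i\le l$ and $1\le\tau\le p_i$, put $\rho_i(\tau)=\max\{0,a_i-\tau b_i\}$. With this value of $\rho_i$, the $i$th summand of $\phi_\rho(j)$ is $0$ for $j<\tau$ and $1$ for $j=\tau$. Note that $\rho_i(p_i)=0$. Choose $\rho$ as follows, with all unspecified coordinates zero.

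- If $l\ge3$ and $p_1<p_2$, take $\rho_1=0$, $\rho_2=\rho_2(p_1+1)$ and $\rho_3=\rho_3(p_1+1)$. Then $j_\rho=p_1$.
- If $l\ge3$ and $p_1=p_2$, take $\rho_1=\rho_1(p_2-1)$, $\rho_2=0$ and $\rho_3=\rho_3(p_2)$. Then $j_\rho=p_2-1$.
- If $l=2$, then $2b_2<a_2$, so the failure of (ii) gives $2b_1>a_1$. Take $\rho_1=a_1-b_1-1$ and $\rho_2=\rho_2(3)$. The first summand of $\phi_\rho$ takes the values $0,1,2$ at $j=1,2,3$. Then $j_\rho=2$.

In each case $\rho_i<a_i$ for all $i$, and $\rho_1<b_1$ or $\rho_2<b_2$. So $x^\rho\notin I$. In each case we also have
$$j_\rho\ge2,\qquad\phi_\rho(j_\rho)=1,\qquad\phi_\rho(j_\rho+1)\ge3.$$
Hence $\epsilon_\rho(j_\rho+1)\le j_\rho-2<\epsilon_\rho(j_\rho)$, and (9) fails. This proves Theorem D. ∎

## 6. Proof of Theorem E

It suffices to find, for each $n\ge2$, an ideal $I=(x_1^a,\dots,x_n^a,v_1,v_2)$ with $\operatorname{depth}G(I)=0$, where $v_1,v_2$ are monomials of degree $a$ involving every variable. Indeed, (2) and Corollary B then force $q(I)=n$, and in particular $v_1\ne v_2$. For $q<n$, take the example in $q$ variables and adjoin $x_{q+1}^a,\dots,x_n^a$. This leaves $q(I)$ unchanged, and (2) and (3) give the stated depth.

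### An approximation lemma

Let $m\ge1$. Let $X=\mathrm{SL}_{m+2}(\mathbb R)/\mathrm{SL}_{m+2}(\mathbb Z)$ be the space of lattices of covolume one in $\mathbb R^m\times\mathbb R^2$, with its invariant probability measure. For a real $m\times2$ matrix $Y$ and $\tau>0$, put
$$\Lambda(Y,\tau)=\big\{\big(\exp(\tau/m)(\alpha+Yc),\ \exp(-\tau/2)\,c\big):\ \alpha\in\mathbb Z^m,\ c\in\mathbb Z^2\big\}\in X.$$
The equidistribution theorem for expanding horospheres (Kleinbock–Margulis [KM, Theorem 1.1]) gives
$$\lim_{\tau\to\infty}\int\varphi(Y)\,\psi(\Lambda(Y,\tau))\,dY=\int\varphi\cdot\int_X\psi \tag{10}$$
for all smooth compactly supported functions $\varphi$ on the space of matrices and $\psi$ on $X$.

**Lemma 2.** *Let $\Lambda\subset\mathbb R^m\times\mathbb R^2$ be a lattice of full rank, and let $Y_0$ be a real $m\times2$ matrix. There are rational matrices $Y_\nu\to Y_0$, positive numbers $A_\nu,B_\nu\to\infty$, and linear automorphisms $\gamma_\nu\to\mathrm{id}$ such that*
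$$\gamma_\nu\Lambda=\big\{\big(A_\nu(\alpha+Y_\nu c),\ c/B_\nu\big):\ \alpha\in\mathbb Z^m,\ c\in\mathbb Z^2\big\}.$$

*Proof.* Write $\Lambda=\lambda\Lambda_0$ with $\lambda>0$ and $\Lambda_0\in X$. The set
$$U_\nu=\{\gamma\Lambda_0:\ \gamma\in\mathrm{SL}_{m+2}(\mathbb R),\ \|\gamma-\mathrm{id}\|<1/\nu\}$$
is open in $X$. Apply (10) to nonzero nonnegative functions supported in $\{\|Y-Y_0\|<1/\nu\}$ and in $U_\nu$. We obtain $\tau>\nu$ and $Y$ with $\|Y-Y_0\|<1/\nu$ and $\Lambda(Y,\tau)\in U_\nu$. For fixed $\tau$ these are open conditions on $Y$, so $Y$ may be taken rational. Put $Y_\nu=Y$, $A_\nu=\lambda\exp(\tau/m)$ and $B_\nu=\lambda^{-1}\exp(\tau/2)$. ∎

### Step 1: a configuration in the plane

For $1\le i\le n$ let
$$p_i=\Big(\cos\frac{i\pi}{2n+2},\ \sin\frac{i\pi}{2n+2}\Big).$$
These are distinct unit vectors with positive coordinates. By symmetry, $\sum_ip_i=(\sigma,\sigma)$ for some $\sigma>0$. Choose $\eta$ with $\max_{i\ne j}p_i\cdot p_j<\eta<1$. Define an affine map $\ell:\mathbb R^2\to\mathbb R^{n+2}$ by
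$$\ell_i(z)=\frac{\eta-p_i\cdot z}{\sigma}\quad(i\le n),\qquad \ell_{n+1}(z)=z_1,\qquad \ell_{n+2}(z)=z_2.$$
Its coordinates add up to the constant $n\eta/\sigma>0$. The polygon $P=\{z:\ell(z)\ge0\}$ is compact.

For a number $N>1$ put
$$S=\bigcup_{i=1}^n(p_i+N\mathbb Z^2),\qquad p_{n+1}=p_1-(N,0),\qquad p_{n+2}=p_1-(0,N).$$
Fix $N$ so large that $P\subset[0,N)^2$ and that $\ell_1,\dots,\ell_n$ are positive at $p_{n+1}$ and $p_{n+2}$. The only points of $S$ in $[0,N)^2$ are $p_1,\dots,p_n$, and $\ell_i(p_i)<0$. Hence
$$S\cap P=\emptyset,\qquad\text{while}\qquad p_i\in S\ \text{ and }\ \ell_j(p_i)>0\quad(1\le i,j\le n+2,\ j\ne i). \tag{11}$$

### Step 2: lifting the configuration to a lattice

Let $H=\{e\in\mathbb R^n:|e|=0\}$ and $\omega=(\frac32,\frac12,\dots,\frac12)$. Let $W=\{e\in H:e\le\omega\}$, a compact simplex. Its integer points are $\delta_1-\delta_i$ for $1\le i\le n$, where the $\delta_i$ are the standard basis vectors. All of them are interior points of $W$ in $H$.

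Consider the full-rank lattice
$$\Lambda=\Big\{(e,z)\in(H\cap\mathbb Z^n)\times\mathbb R^2:\ z+\sum_{i=1}^ne_ip_i\in N\mathbb Z^2\Big\}\subset H\times\mathbb R^2.$$
Then $\{p_1+z:(e,z)\in\Lambda,\ e\in W\}=S$.

Let $\Theta_0$ be the $n\times2$ matrix with rows $p_i/\sigma$. Its entries are positive and its column sums are $1$. Put $\beta=\ell(p_1)$ and
$$\Phi(e,z)=\ell(p_1+z)=\beta+(-\Theta_0z,\ z).$$
By (11):

- (A) No $(e,z)\in\Lambda$ has $e\in W$ and $\Phi(e,z)\ge0$.
- (B) For each $i\le n+2$, some $(e,z)\in\Lambda$ has $e\in\operatorname{int}W$ and $\Phi_j(e,z)>0$ for all $j\ne i$.

### Step 3: approximation

Let $Z=\{(\alpha,c)\in\mathbb Z^n\times\mathbb Z^2:|\alpha|+|c|=0\}$. Dropping the $n$th coordinate identifies $H$ with $\mathbb R^{n-1}$ and $Z$ with $\mathbb Z^{n-1}\times\mathbb Z^2$. Likewise, an $n\times2$ matrix with column sums $1$ is determined by its first $n-1$ rows.

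So Lemma 2, with $m=n-1$, gives rational matrices $\Theta_\nu\to\Theta_0$ with column sums $1$, numbers $A_\nu,B_\nu\to\infty$, and maps $\gamma_\nu\to\mathrm{id}$ such that
$$\gamma_\nu\Lambda=\big\{\big(A_\nu(\alpha+\Theta_\nu c),\ c/B_\nu\big):\ (\alpha,c)\in Z\big\}.$$
If $(e,z)\in\gamma_\nu\Lambda$ corresponds to $(\alpha,c)$, then $\beta+(\alpha,c)/B_\nu=\Phi^\nu(e,z)$, where
$$\Phi^\nu(e,z)=\beta+\Big(\frac{e}{A_\nu B_\nu}-\Theta_\nu z,\ z\Big).$$
These affine maps converge to $\Phi$.

For large $\nu$, statements (A) and (B) hold with $\gamma_\nu\Lambda$ and $\Phi^\nu$ in place of $\Lambda$ and $\Phi$. For (B) this follows from continuity.

For (A), note first that the sets $\{(e,z):e\in W,\ \Phi^\nu(e,z)\ge0\}$ are uniformly bounded for large $\nu$. Indeed, $W$ is compact and the last two inequalities bound $z$ below. The first inequality then bounds $z$ above, because $\Theta_0$ has positive entries. If (A) failed for infinitely many $\nu$, a subsequence of the offending points would converge. Its limit would lie in $\Lambda$, since $\gamma_\nu\to\mathrm{id}$ and $\Lambda$ is closed. This limit would violate (A).

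Fix a large $\nu$ and drop it from the notation. We may assume that $\Theta$ has positive entries and that $B|\beta|>n+2$. We have shown:

- (A′) No $(\alpha,c)\in Z$ satisfies both $\alpha+\Theta c\le\omega/A$ and $B\beta+(\alpha,c)\ge0$.
- (B′) For each $i\le n+2$, some $(\alpha,c)\in Z$ satisfies $\alpha+\Theta c\le\omega/A$ and makes all coordinates of $B\beta+(\alpha,c)$ other than the $i$th nonnegative.

### Step 4: the ideal

Let $a$ be a common denominator of the entries of $\Theta$. Define monomials of degree $a$ by
$$g_i=x_i^a\quad(i\le n),\qquad g_{n+j}=\prod_{i=1}^nx_i^{a\Theta_{ij}}\quad(j=1,2),$$
and let $I=(g_1,\dots,g_{n+2})$. Put $\rho=\lfloor B\beta\rfloor\in\mathbb Z^{n+2}$ and $d=|\rho|$, so that $d\ge1$. Consider the Laurent monomial
$$f=g^\rho\,x^{\lfloor a\omega/A\rfloor}.$$

The integer vectors with coordinate sum $d$ are the vectors $\mu=\rho+(\alpha,c)$ with $(\alpha,c)\in Z$. Since $g^{(\alpha,c)}=x^{a(\alpha+\Theta c)}$, we have
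$$f/g^\mu\in R\iff\alpha+\Theta c\le\omega/A,\qquad\qquad \mu_j\ge0\iff\big(B\beta+(\alpha,c)\big)_j\ge0.$$
So (A′) says that $f\notin I^d$. By (B′), for all large $T$,
$$f\,g_i^T\in I^{d+T}\qquad(1\le i\le n+2). \tag{12}$$
In particular $fx_1^{aT}$ and $fx_2^{aT}$ lie in $R$, so $f\in R$.

Choose $d'$ with $0\le d'<d$ and $f\in I^{d'}\setminus I^{d'+1}$. By (12), the nonzero class of $f$ in $G(I)_{d'}$ is killed by a power of each generator of $G(I)_+$. Since $I$ is $\mathfrak m$-primary, the radical of $G(I)_+$ is the homogeneous maximal ideal. Hence $\operatorname{depth}G(I)=0$, and Theorem E is proved. ∎

## References

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[BST] R. Burity, A. Simis, Ş. O. Tohăneanu, *On a conjecture of Vasconcelos*, arXiv:1410.1210.

[CD] T. Cortadellas Benítez, C. D'Andrea, *The Rees algebra of a monomial plane parametrization*, J. Symbolic Comput. 70 (2015).

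[HM] S. Huckaba, T. Marley, *Depth formulas for certain graded rings associated to an ideal*, Nagoya Math. J. 133 (1994), 57–69.

[HSV] J. Hong, A. Simis, W. V. Vasconcelos, *Extremal Rees algebras*, J. Commut. Algebra 5 (2013); arXiv:1208.2466.

[IOSS] R. Iglesias, M. Orth, E. Sáenz-de-Cabezón, W. M. Seiler, *On the minimal free resolution of the Rees algebra of tri-generated bivariate monomial ideals*, arXiv:2401.11558.

[KM] D. Y. Kleinbock, G. A. Margulis, *On effective equidistribution of expanding translates of certain orbits in the space of lattices*, in: Number Theory, Analysis and Geometry, Springer, 2012; arXiv:math/0702433.

[KTY] K. Kimura, N. Terai, K. Yoshida, *Arithmetical rank of squarefree monomial ideals of small arithmetic degree*, J. Algebraic Combin. 29 (2009).

[Li] J. Lipman, *Cohen–Macaulayness in graded algebras*, Math. Res. Lett. 1 (1994), 149–157.

[LS] K.-N. Lin, Y.-H. Shen, *On the conjecture of Vasconcelos for Artinian almost complete intersection monomial ideals*, Nagoya Math. J. 243 (2021); arXiv:1902.03068.

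[PS] I. Peeva, B. Sturmfels, *Syzygies of codimension 2 lattice ideals*, Math. Z. 229 (1998), 163–194.

[Ra] J. J. Ramirez, *The Rees algebra of a monomial ideal*, arXiv:2612.15850.

[RS] M. E. Rossi, I. Swanson, *Notes on the behavior of the Ratliff–Rush filtration*, Contemp. Math. 331 (2003); arXiv:math/0209308.

[ST] A. Simis, Ş. O. Tohăneanu, *The ubiquity of Sylvester forms in almost complete intersections*, arXiv:1405.0531.
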